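# Coulomb's Law for Holes in an Interacting Dimer System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider dimer coverings of the square lattice in which two parallel dimers on a black square of the chessboard receive the weight $e^\lambda$, where $|\lambda|\le\log 2$. This is the six-vertex model, to which Kasteleyn's method does not apply unless $\lambda=0$. Suppose that finitely many holes, of arbitrary shapes and with charges $q_i$ summing to zero, are moved to large mutual distances $d_{ij}$. Their correlation is shown to be asymptotic to $\prod d_{ij}^{\eta q_iq_j}$ times one slowly varying factor for each hole, where $\eta=\frac1\pi\arccos(1-e^\lambda)$. Ciucu's electrostatic law, with its rotational invariance and its superposition principle, therefore survives an interaction between the dimers.

## 1. Introduction

In 1963 Fisher and Stephenson [12] asked how the number of dimer coverings of a lattice changes when vertices are removed. Ciucu [5] conjectured a general answer: distant holes of charges $q_i$ should have a correlation proportional to $\prod d_{ij}^{q_iq_j/2}$, the Boltzmann weight of a two dimensional Coulomb gas. He confirmed this for triangular holes of even side [6] and for a family of gaps in periodic graphs [7], and Dubédat [9] proved it for monomers on the square lattice. Ciucu and Krattenthaler [8] and Gilmore [13] found electrostatic behaviour for holes of side two near boundaries.

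All of these results concern non-interacting dimers, which are counted by determinants or Pfaffians. It is natural to ask whether the electrostatics comes from that algebra or belongs to dimer systems as such. The Coulomb gas heuristics [18, 19] and simulations [1] predict that the law persists under interaction, with an exponent determined by the variance of the height function.

That variance is now understood. Giuliani, Mastropietro and Toninelli [14] proved that the heights of weakly interacting dimers converge to a Gaussian free field. Duminil-Copin, Kozlowski, Lammers and Manolescu [11] proved this for a range of six-vertex models, and OpenAI [20] extended the range. Limits in domains, and of the associated clusters, are treated in [3, 21]. These theorems do not give the correlation of holes. A charged hole makes the height multivalued, and its cost is a ratio of partition functions that could involve degrees of freedom invisible to the limiting field.

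This paper proves the electrostatic law for arbitrary holes in a one-parameter family of interacting dimer systems. The main idea is to pin the height function on a ring separating two neutral groups of holes. The effect of the pinning can be computed from the Gaussian free field. Strong pinning also creates a flat circuit, across which the two groups cannot interact at all. Comparing these two descriptions identifies the original interaction.

Section 2 states the results. Section 3 collects estimates on circuits, and Section 4 proves some exact inequalities between correlations. Section 5 determines the field around the holes, Section 6 carries out the pinning, and Section 7 contains the proof of the main theorem.

## 2. Set-Up and Results

Fix $1\le c\le2$. A configuration orients the edges of $\mathbb Z^2$ so that two arrows enter each vertex. A vertex has weight $c$ if the entering arrows are opposite each other, and weight $1$ otherwise. The height function $h$, defined on faces, is larger by one on the left of each arrow than on its right. It is taken to be even on the even faces of the chessboard, and so is defined up to an element of $2\mathbb Z$. Let $\mu$ be the zero-slope state, which is the limit both of balanced tori and of flat boundary conditions [11, 15]. It is invariant under lattice isometries and under reversal of all arrows.

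A *defect* is an edge whose halves both point away from its midpoint (a *source*, of charge $+1$) or both point towards it (a *sink*, of charge $-1$). A *hole* $O$ is a finite non-empty set of defects, and its charge $q(O)$ is the sum of theirs. It is *admissible* if some configuration of the plane has exactly these defects. Write $\bar O$ for $O$ with sources and sinks exchanged. The *images* of $O$ are the holes obtained from $O$ and $\bar O$ by lattice isometries.

Let $\Lambda_m$ be a square of $2m\times2m$ vertices. For a neutral set $A$ of defects, let $Z_m^\xi(A)$ be the partition function of $\Lambda_m$ with defects $A$ and with arrows $\xi$ on the edges leaving it. The *correlation* of $A$ is
$$\omega(A)=\lim_{m\to\infty}\mu\big[Z^\xi_m(A)/Z^\xi_m(\emptyset)\big].$$
Lemma 4.1 shows that the ratio itself converges to $\omega(A)$ in $L^1(\mu)$.

**Theorem 2.1.** *Let $1\le c\le 2$ and $\eta=\frac2\pi\arcsin\frac c2$. Each admissible hole $O$ has a positive slowly varying function $\ell_O$, common to all its images, such that the following holds. Let $O_1,\dots,O_n$ be admissible holes whose charges $q_i$ sum to zero, and let $x_i\in\mathbb Z^2$ satisfy $x_i/N\to z_i$ with the $z_i$ distinct. Then, as $N\to\infty$,*
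$$\omega\Big(\bigcup_i(O_i+x_i)\Big)\sim\prod_i\ell_{O_i}(N)\prod_{i<j}|x_i-x_j|^{\eta q_iq_j}.$$

In particular, the ratio of the correlations of two placements of the same holes tends to the ratio of their Coulomb weights, with no unknown factor.

**Corollary 2.2.** *The same law holds for admissible sets of removed vertices in the dimer system of the abstract, with $\eta=\frac1\pi\arccos(1-e^\lambda)$. The charge of such a set is the difference between its numbers of vertices in the two bipartite classes.*

*Proof.* Use the standard correspondence, in which black squares become vertices and dimer vertices become midpoints of edges. A horizontal edge points towards the square in which its midpoint is matched, and a vertical edge points away from it. Put $c^2=2e^\lambda$, and multiply the weight of each dimer by $1/c$ and that of each black square by $c$. Squares with $0,1,2$ dimers then have weights $c,1,c$, as required. A removed vertex becomes a source or a sink according to its class, and contributes a constant factor. ∎

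*Remark 2.1.* At $\lambda=0$ the exponent is Ciucu's $\frac12$. At $c=2$ logarithmic corrections are predicted, so $\ell_O$ should not be constant there. For $c<2$ it should tend to a constant, but this is not proved here.

The proof rests on the following theorem, from the preprints [11] (for $\sqrt3\le c\le2$) and [20] (for the whole range). Write $h(g)=\int h(Nz)g(z)\,dz$ and $\mathcal E(g)=-\frac1{2\pi}\iint\log|z-w|\,g(z)g(w)$.

**Theorem 2.3** ([11, 20]). *Under $\mu$, the field $h(N\cdot)$ converges in law, locally in $H^{-1/4}$ modulo constants, to the Gaussian free field with variance $\sigma^2\mathcal E(g)$, where $\sigma^2=1/\arcsin(c/2)$. For bounded compactly supported $g$ of mean zero, the moments of $h(g)$ are bounded in $N$.*

The moment bound comes from the regularity estimates of [11]. Note that $\eta=2/(\pi\sigma^2)$.

Some further notation is needed. Define a measure $\omega_m(A;\cdot)$ by sampling from $\mu$ outside $\Lambda_m$ and giving each completion with defects $A$ its weight divided by $Z^\xi_m(\emptyset)$. By the Gibbs property, $\omega_m$ is the restriction of $\omega_{m+1}$ to those configurations whose arrows leaving $\Lambda_m$ can be completed without defects. These measures therefore increase to a measure $\omega(A;\cdot)$ of mass $\omega(A)$. It has the Gibbs property and does not depend on the exhausting boxes.

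A *mirror* is a horizontal, vertical or diagonal line through centres of faces. Its reflection $\theta$ acts by $h\mapsto h\circ\theta$, and so exchanges sources and sinks. Let $G_O(r)$ be the largest value of $\omega(O'\cup\theta O')$ over images $O'$ whose distance from a horizontal mirror lies in $[r,r+1)$.

An *arrangement* $A$ is a neutral family of holes $O_i$ placed at points $Nz_i+o(N)$, with the $z_i$ distinct. Its *spread* $\rho(A)$ is the maximum of $2$ and the numbers $|z_i-z_j|^{\pm1}$. Put
$$\tilde\omega(A;\cdot)=\omega(A;\cdot)\Big/\prod_iG_{O_i}(N)^{1/2}.$$
A sequence of powers of two is *regular* for a set of holes if, along it, all arrangements of their images satisfy
$$\limsup\tilde\omega(A)\le C\rho(A)^C,\tag{2.1}$$
where $C$ depends only on the shapes and the number of the holes. The heart of the paper is the following factorisation.

**Proposition 2.4.** *If $A$ and $B$ are arrangements with no common limit point, then along a regular sequence*
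$$\tilde\omega(A\cup B)=\tilde\omega(A)\,\tilde\omega(B)\prod_{i\in A,\,j\in B}|z_i-z_j|^{\eta q_iq_j}+o(1).$$

## 3. Circuits

Each vertex touches two even and two odd faces. Following [15], split its weight into two terms.

- An *open* vertex has weight $1$, and its even faces must have equal heights.
- A *closed* vertex must have equal odd faces. Its weight is $c-1$ if the even faces are also equal, and $1$ otherwise.

Draw an open vertex as the diagonal joining its even faces, and call their common height its *level*. Even heights are *red* if they are multiples of $4$, and *blue* otherwise. A *zero* vertex is an open vertex of level $0$. An open circuit decouples its two sides, and reversing the arrows inside it preserves weights.

For a finite set $\Omega$ of vertices, the *flat measure* $\mu_\Omega$ is obtained by declaring all other vertices to be zero vertices. Given an outermost open circuit, the law inside it is flat, up to the level. Two known facts will be used.

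**(K1)** [10] Heights are stochastically increasing in the boundary values, and $\mu[(h_x-h_y)^2]\le C\log(2+|x-y|)$. For each $k$ and large $n$, under any boundary values bounded by $1$ outside $\Lambda_{2n}$, the annulus $\Lambda_{2n}\setminus\Lambda_n$ contains a circuit of adjacent faces with $h\ge k$ with probability at least $1/C_k$.

**(K2)** [15] Order even faces by blue $<$ red, and vertices by blue open $<$ closed $<$ red open. For simply connected $\Omega$ the measure $\mu_\Omega$ is positively associated in this order, and it tends to $\mu$ as $\Omega$ grows.

Join two odd faces if they share a vertex that is not a zero vertex, and attach each even face of non-zero height to its neighbours. The resulting components are the *sign clusters*. By duality, an annulus contains a zero circuit exactly when no sign cluster crosses it. The next lemma is a form of the absolute-value FKG inequality of [10, 17].

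**Lemma 3.1.** *Weight $\mu_\Omega$ by $\exp(-s\sum_{x\in U}h_x^2)$, where $s\ge0$. The pair formed by $|h|$ and the set of vertices that are not zero vertices is positively associated. Given this pair, the sign clusters have independent uniform signs. The pair increases stochastically when $\Omega$ is enlarged or $U$ is reduced.*

*Proof.* Let $H=|h|$, and let $E(H)$ be the set of vertices whose even faces do not both vanish. The weight of $H$ is its weight as a height function, which is log-supermodular, times a factor $I(E(H))$. Here $I(E)$ is proportional to the probability that a ferromagnetic Ising model on the odd faces, with weight $1/c$ for each disagreement, has no disagreement across $E$. By Griffiths' inequality $I$ is log-supermodular, and it is clearly decreasing. Since $E(H\vee H')=E(H)\cup E(H')$ and $E(H\wedge H')\subset E(H)\cap E(H')$, the FKG lattice condition holds for $H$.

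Given $H$, the vertices that are not zero vertices form the random-cluster representation of the signs, with parameter $1$ on $E(H)$ and $1-1/c$ elsewhere. This is associated and increases with $H$, which gives the first two claims. Shrinking $\Omega$ or enlarging $U$ multiplies the measure by a decreasing function, which gives the third. ∎

By Lemma 3.1 and (K1), a chain of $j$ overlapping annuli, in boxes inside $\Omega\setminus U$, carries intersecting circuits with $|h|\ge k$ with probability at least $C_k^{-j}$. Call this a *high chain*. Its sign is constant and uniform. From now on, subsets of the plane are identified with their dilates by $N$, and a *ring* is a fixed annular domain.

**Lemma 3.2.** *There are $\alpha,C>0$ for which the following hold.*

*(a) Under $\mu$, or a simply connected flat measure, each large annulus $\Lambda_{2n}\setminus\Lambda_n$ in the domain contains a red open circuit with probability at least $1/C$. The probability that $m$ disjoint translates of $\Lambda_R\setminus\Lambda_r$ all lack such a circuit is at most $(C(r/R)^\alpha)^m$. The same holds for blue.*

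*(b) If $\Omega\supset\Lambda_R$ is simply connected, the laws of the arrows in $\Lambda_r$ under $\mu_\Omega$ and $\mu$ are within $C(r/R)^\alpha$ in total variation.*

*(c) Fix a square $b$ and $\delta>0$, and let $h_b$ be the average of $h$ on $b$. Let $E_b^k$ be the event that $|h-h_b|>k$ on a vertex-connected path of faces in $b$ of diameter at least $\delta N$. Then $\lim_k\limsup_N\mu(E_b^k)=0$.*

*(d) Suppose a ring lies between two circuits of adjacent faces carrying boundary values with $|h|\le k$. Then a zero circuit separates them with probability bounded below in terms of $k$ and the ring.*

*(e) Under $\mu$, every even level is almost surely taken by infinitely many open circuits around the origin.*

*Proof.* (a) By (K2), the absence of red circuits becomes more likely if the boundaries of all the dyadic annuli concerned are conditioned to be blue and open. The annuli are then independent. If the two boundaries of an annulus have different levels, a red circuit separates them. Otherwise, with probability bounded below, a high chain goes round the annulus at a height differing from that level by at least $3$. The outer boundary of the odd cluster at such heights is a red circuit.

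(b) Let $p_\Omega(\gamma)$ be the probability that a given circuit $\gamma\subset\Lambda_{\sqrt{rR}}$ is red and open. By (K2), $p_\Omega\le p_{\Lambda_R}$. Conditioning on the outermost red circuit in $\Lambda_R$ gives $p_\Omega\ge(1-C(r/R)^{\alpha/2})p_{\Lambda_R}$. Now decompose according to the innermost red circuit around $\Lambda_r$, and decrease $\alpha$.

(c) With probability close to one, an open circuit within $\Lambda_{LN}$ surrounds $b$, where $L$ is large. Measure heights from the level of the outermost one. Reversing the arrows inside it changes $h_b-h_{b'}$ by $2h_b$ for a square $b'$ outside $\Lambda_{LN}$, so $h_b$ is tight by Theorem 2.3.

In any union of simply connected flat domains within $\Lambda_{LN}$, the probability of having no blue open path of diameter $\delta N$ is bounded below. Indeed, by (K2) it is at least the corresponding probability in $\Lambda_{2LN}$, where red circuits in finitely many annuli suffice. A long path with $|h|\ge3$ is enclosed by a long blue circuit, and the interiors of the outermost blue circuits again form such a union. By iteration, a long path with $|h|>2j$ has probability exponentially small in $j$.

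(d) Compare, by (K1), with a flat measure at a level below $-k$. A high chain gives a circuit with $h\ge2$ in the outer half of the ring, with probability bounded below. On the outermost circuit with $h\ge2$ one has $h\le\max(k,3)$. The same argument then gives a circuit with $h\le-2$ in the inner half. No sign cluster crosses both.

(e) By (a) there are infinitely many nested circuits of alternating colours. By reversal, their levels perform a simple random walk. ∎

By (a) and (b), the arrows have a trivial tail under $\mu$.

## 4. Some Exact Inequalities

The first inequality comes from stable polynomials [22]. Their use for orientations appears in [4], and the exchange argument is that of [2].

**Lemma 4.1.** *The correlation $\omega(A)$ is bounded in terms of the number of defects, and $Z^\xi_m(A)/Z^\xi_m(\emptyset)\to\omega(A)$ in $L^1(\mu)$.*

*Let $S$ and $T$ be neutral sets of defects, with no edge a source in one and a sink in the other, and let $e$ be an edge at which they differ. There is another such edge $e'$ for which interchanging the states of $e$ and $e'$ between $S$ and $T$ gives neutral sets $S',T'$ with*
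$$\omega(S)\omega(T)\le C\,\omega(S')\omega(T').\tag{4.1}$$
*Here $C$ depends only on the number of edges at which $S$ and $T$ differ.*

*Proof.* Give each half-edge a variable recording that it points into its vertex. The generating polynomial of a vertex is
$$x_1x_2+x_2x_3+x_3x_4+x_4x_1+c(x_1x_3+x_2x_4).$$
Its Hessian has eigenvalues $c+2,\,c-2,\,-c,\,-c$. Only one is positive, so the polynomial is stable. Joining two half-edges is the operation $(\partial_x+\partial_y)|_{x=y=0}$, and fixing a half-edge is a derivative or a specialisation to $0$. All these preserve stability.

Leaving some edges cut therefore gives a homogeneous stable polynomial. It has no zeros when all its variables have positive real part. Write $Z(I)$ for its coefficients. Suppose $Z(I)Z(J)>0$ and $i\in I\setminus J$, and fix the half-edges on which $I$ and $J$ agree. Put $x_i=1$, put the other variables of $I\setminus J$ equal to $1/s$, and put $x_j=sw_j$ with $w_j>0$ for $j\in J\setminus I$.

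Clearing denominators gives a real polynomial in $s$ of odd degree whose roots $r$ have $\operatorname{Re}r\le0$. One root is real, so $(\sum r)(\sum1/r)\ge1$. In terms of the two lowest and two highest coefficients this reads
$$Z(I)Z(J)\le\Big(\sum_jw_jZ(I-i+j)\Big)\Big(\sum_jw_j^{-1}Z(J+i-j)\Big).$$
Optimising the $w_j$ gives $Z(I)Z(J)\le C\max_jZ(I-i+j)Z(J+i-j)$. Choosing the heaviest orientations of the edges that are defects in only one of $S,T$ yields (4.1) for $F_m(\cdot)=Z_m^\xi(\cdot)/Z_m^\xi(\emptyset)$. It also yields $F_m(A)F_m(\bar A)\le C$ when $A$ is one source and one sink.

For $m'>m$, the conditional expectation of $F_m(A)$ given the outside of $\Lambda_{m'}$ is at most $F_{m'}(A)$. Tail triviality gives $\liminf F_m(A)\ge\omega(A)$ almost surely. As $\mu[F_m(A)]\le\omega(A)$, there is convergence in $L^1$ whenever $\omega(A)$ is finite. Pairs satisfy $\omega(A)^2=\omega(A)\omega(\bar A)\le C$. Exchange with $T=\emptyset$ then bounds all correlations, and (4.1) passes to the limit. ∎

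**Lemma 4.2.** *Let $O$ be admissible or empty, and let $m$ be large. Suppose the arrows leaving $\Lambda_m$ have the flux of $O$, and the height oscillates by at most $m/2$ in one turn round the box. Then they can be completed inside with defects $O$.*

*Proof.* Fix a configuration with defects $O$, and $r\ge|q(O)|$ with $O$ well inside $\Lambda_r$. On the universal cover of $\Lambda_m\setminus\Lambda_r$, prescribe its heights on the inner boundary and the given heights on the outer one, approximately equal at a pair of base points.

These data are $1$-Lipschitz. This is clear for two inner faces, and for outer faces on the same or adjacent sides. Any other path between boundary faces, making $w$ turns, has length at least $\max(m-r,\,8r(w-1))$, while the heights differ by at most $m/2+Cr+2|q|w$. The largest Lipschitz extension commutes with deck transformations and gives the completion. ∎

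**Lemma 4.3.** *Let $A_\pm$ be sets of defects on the two sides of a mirror. Let $F_\pm$ be bounded local functions of the arrows in the corresponding closed half-planes. Then $\|A_\pm,F_\pm\|^2:=\omega(A_\pm\cup\theta A_\pm;F_\pm\overline{\theta F_\pm})$ is non-negative, and*
$$|\omega(A_+\cup A_-;F_+F_-)|\le\|A_+,F_+\|\,\|A_-,F_-\|.\tag{4.2}$$

*Proof.* Work first in a symmetric flat domain. For a horizontal or vertical mirror, the two sides are independent given the arrows crossing it. For a diagonal mirror, each vertex on it couples the sides through a matrix with blocks $1$, $1$ and $\left(\begin{smallmatrix}c&1\\1&c\end{smallmatrix}\right)$, which is positive semidefinite. Both claims follow in finite volume.

Now take $\Lambda_m$ centred on the mirror. Multiply $F_\pm$ by the indicator that $h$ oscillates by at most $m/4$ on the corresponding half of its boundary. By Lemma 4.2 the resulting ratios of partition functions are expectations of local functions, so they converge to the corresponding integrals against $\omega$.

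By (K1) and the Lipschitz property, the indicators tend to $1$ in $\mu$-probability. They do so in $\omega$-measure too, because each $\omega_{m_0}$ is absolutely continuous with respect to $\mu$ outside $\Lambda_{m_0}$. Let $m\to\infty$. ∎

By (4.2), $\omega(O'\cup\theta O')$ is a log-convex function of the distance to a horizontal mirror. It is bounded, and hence non-increasing. So $G_O$ is non-increasing, and any two images of $O$ at a large distance of at least $4r$ have correlation at most $G_O(r)$.

**Lemma 4.4.** *If $O$ is admissible then $G_O(r)\ge r^{-C}$ for large $r$.*

*Proof.* Suppose $q=q(O)\ge0$. Fix a large $m$, and take the boxes $\Lambda_m$ and $\Lambda_m+x$ with $x=(2L,0)$. Mark on each a gate of width $m/10$ facing the other. Join the gates by a lens whose width grows linearly with the distance from them.

Require that a red open path run round each box, through all the even faces next to it except at the gate. Require also that the ends of these paths be joined by two red open paths, in fixed tubes above and below the lens. By (K2) and Lemma 3.2(a), applied to $O(\log L)$ annuli, this has probability at least $L^{-C}$.

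The outermost choice of the two paths encloses a flat domain, of level $0$ say. With conditional probability at least $L^{-C}$, a high chain with $h\ge q+2$ joins the boxes inside the lens. If $q>0$, an open path of level $q$ then joins the gates. (For odd $q$, split the weights inside the domain with the roles of even and odd faces exchanged.) Take the uppermost such path, and reverse the arrows outside the boxes that lie between it and the lower red path.

Outside the boxes this preserves the weights and the rule at each vertex. Both paths were found without looking at the reversed region, so the map is boundedly many-to-one. The boxes now have charges $q$ and $-q$, after reversing all arrows if necessary, and the height oscillates by less than $m/2$ round each. Fill them by Lemma 4.2, at bounded cost. Hence $\omega(O\cup(\bar O+x))\ge L^{-C}$. ∎

## 5. The Field Around the Holes

In this section and the next, $N$ runs through a regular sequence. Let $u_A$ be the multivalued harmonic function $\pm\frac1\pi\sum q_i\arg(z-z_i)$, with the sign chosen so that it has the same monodromy as $h(N\cdot)$. For finite $N$, the sum is over the rescaled defects.

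Then $\tilde h=h(N\cdot)-u_A$ is single-valued and is defined up to $2\mathbb Z$. A *test function* is a compactly supported $g\in H^{1/4}$, vanishing near the $z_i$, with $\int g\in\pi\mathbb Z$. Put $\Phi(g)=\tilde\omega(A;e^{i\tilde h(g)})$.

The next lemma uses the method of multiple reflections [16]. Reflection positivity is also used in [3] to transfer the plane limit to other settings.

**Lemma 5.1.** *Suppose a line through $z$, parallel to a mirror, stays at distance $\delta\le1$ or more from all the $z_i$. Let $D$ be the disc of radius $\delta/4$ about $z$. For large $N$, every event $E$ determined by the arrows in $D$ satisfies*
$$\tilde\omega(A;E)\le C\delta^{-C}\mu(E)^{\delta/C},\tag{5.1}$$
*where $C$ depends on $A$ and on a bound for $|z|$. For $f\in H^{9/4}$ supported in $D$,*
$$\Phi(g+\Delta f)=\Phi(g)\exp\Big(\sigma^2\int gf-\frac{\sigma^2}2\|\nabla f\|^2\Big)+o(1).\tag{5.2}$$
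*Identity (5.2) also holds if $\tilde\omega(A;\cdot)$ is restricted to an event determined in a square at distance $\delta$ or more from the line.*

*Proof.* Take $z=0$ and the line horizontal, the other cases being alike. Apply (4.2) in a mirror that misses $D$, and bound the factor not containing $D$ by (2.1). This replaces everything beyond the mirror by the reflection of the side containing $D$. The price is a square root and a factor $C\delta^{-C}$.

Do this alternately in horizontal mirrors above and below $D$, each at distance $\delta/2$ from the nearest hole. The width $w$ of the strip free of holes becomes $2w-\delta$ at each step. The number of holes stays bounded, and they stay in a fixed band $|x|\le R$. After $\log_2(1/\delta)+O(1)$ steps they all have $|y|\ge10R$.

Now reflect in $y=x+2R$. This discards the upper holes and leaves all the others in $x+y\le-9R$. A last reflection, in $x+y=-2R$, leaves no holes. Bounding the reflected copies of $\mathbf 1_E$ by $1$ gives (5.1).

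For (5.2), apply the same steps to $(e^{ih(\Delta f)}-K)e^{i\tilde h(g)}$, where $K$ is the exponential in (5.2). Choose cuts from the defects that avoid the mirror, and measure heights from a face on the mirror. Up to a constant of modulus one, $e^{i\tilde h(g)}$ is then a product of functions of the two sides.

Reflection replaces $g$ by an antisymmetric function that equals $g$ on $D$. Expand the reflected copy of the first factor into its two terms, and absorb each into $g$. After the last step there remain finitely many terms $\mu[(e^{ih(\Delta f)}-K)e^{ih(g')}]$, with $\int g'=0$ and $g'=g$ on $D$. These tend to zero by Theorem 2.3.

An event in a further square is carried through the reflections like a hole, and is bounded by $1$ when discarded. ∎

Let $S=S(A)$ be the finite set of points $z$ such that each of the four lines through $z$ parallel to a mirror contains some $z_i$. Identity (5.2) for $f_1$ and $f_2$ implies it for $f_1+f_2$. By a partition of unity it therefore holds for every $f$ compactly supported off $S$.

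**Proposition 5.2.** *Let $g$ be a test function supported off $S$. If $\int g=0$ then $\Phi(g)=\tilde\omega(A)e^{-\sigma^2\mathcal E(g)/2}+o(1)$. Otherwise $\Phi(g)=o(1)$.*

Thus the height function is asymptotically $u_A$ plus a Gaussian free field, whose additive constant is uniform modulo $2$.

*Proof.* Fix a smooth radial function $\chi$, equal to $1$ on $|z|\le1$ and to $0$ on $|z|\ge2$. Let $\chi_p$ be the average of $\chi(2^j(z-p))$ over $J\le j<2J$, and $\chi_\infty$ the average of $\chi(2^{-j}z)$. Their Dirichlet energies are $O(1/J)$. Call a variable *negligible* if it tends to zero in $\tilde\omega(A;\cdot)$-measure as $N\to\infty$ and then $J\to\infty$.

*Step 1: the flux $B_p=\tilde h(\Delta\chi_p)$ is negligible.* Since $\nabla u_A$ is divergence free, $B_p$ is a function of the arrows near $p$ that does not depend on $A$. For $p\notin S$ it is negligible by (5.2). For a region $W$, let $B(W)$ be the sum of the $B_p$ over $S\cap W$. Adding finitely many further points changes it negligibly.

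By (5.2), $B(\mathbb C)-\tilde h(\Delta\chi_\infty)$ is negligible. Split $\Delta\chi_\infty$ into four terms $\operatorname{div}(\psi_k\nabla\chi_\infty)$ by an angular partition of unity, each supported beyond a fixed mirror from all the holes. Each term has energy $O(1/J)$, and so is negligible by (4.2) and Theorem 2.3. Thus $B(\mathbb C)$ is negligible for every arrangement.

Suppose $B(W)$ is negligible for every arrangement avoiding $\partial W$. Let a mirror that avoids $S$ divide $W$ into symmetric halves $W_\pm$. Put $F=\arctan B(W_+)$, including in $B(W_+)$ the points of $S(A')$, where $A'=A_+\cup\theta A_+$. For $A'$ the sum $F+\theta F$ is negligible. Hence
$$0\le\tilde\omega(A';F\,\theta F)=-\tilde\omega(A';F^2)+o(1).$$
So $F$ is negligible for $A'$, and by (4.2) applied to $F^2$ it is negligible for $A$. Two applications treat half-planes and quadrants. Inclusion–exclusion then isolates each point of $S$.

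*Step 2.* Put $\psi=\chi_\infty-\sum_{p\in S}\chi_p$. If $\int g\ne0$, use (5.2) with $f=\kappa\psi$. This gives $\limsup|\Phi(g)|\le Ce^{-\sigma^2\kappa\int g}$ for every real $\kappa$, as required.

If $\int g=0$, let $a=(-\Delta)^{-1}g$, which is harmonic near $S$ and is $O(1/|z|)$ at infinity. Take $f=a\psi$. As $J\to\infty$, the exponential in (5.2) tends to $e^{\sigma^2\mathcal E(g)/2}$. It remains to show that $\tilde h(g+\Delta f)$ is negligible, where
$$g+\Delta f=\Delta\big(a(\chi_\infty-1)\big)-\sum_p\Delta\big((a-a(p))\chi_p\big)-\sum_pa(p)\Delta\chi_p.$$
The last sum is covered by Step 1.

In the middle sum, the part at scale $\delta=2^{-j}$ is $\delta$ times a sum of boundedly many mean-zero functions of bounded energy. Each may be taken to lie in a disc to which Lemma 5.1 applies, with $\delta/C$ in place of $\delta$. By (5.1) and Theorem 2.3, the limiting measure of the event that $\tilde h$ of such a function exceeds $\delta^{-3/4}$ in modulus is at most $C\delta^{-C}\exp(-\delta^{-1/2}/C)$. This is summable in $j$, so the middle sum is negligible.

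The first term is treated in the same way. Its part at scale $2^j$ carries a factor $2^{-j}$, and one reflection replaces (5.1). ∎

## 6. Walls

Let $A$ and $B$ be as in Proposition 2.4, and let $A'$ denote any of $\emptyset$, $A$, $B$, $A\cup B$. Choose a smooth Jordan curve $\mathcal C$ with the holes of $A$ inside and those of $B$ outside. Choose it so that a closed tubular neighbourhood $\mathcal T$ contains no point at which two lines through holes, in different mirror directions, meet.

Since $A$ is neutral, $h$ is single-valued on $\mathcal T$. All rings below go once round $\mathcal T$. Fix a ring $U$ well inside $\mathcal T$ that is a union of dyadic squares of side $2^{-J_0}$, each small enough for (5.1).

Let $h_j$ be obtained by averaging $h$ over dyadic squares of side $2^{-j}$. For $t\ge1$ put
$$T_j=\int_U(h_{j+1}-h_j)^2-\mu\Big[\int_U(h_{j+1}-h_j)^2\Big],$$
$$M_J=\exp\Big(-t\int_Uh_{J_0}^2-t\sum_{J_0\le j<J}T_j\Big),\qquad M=M_\infty.$$
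Thus $M$ is a constant times $\exp(-t\int_Uh^2)$, the weight of Lemma 3.1, while $M_J$ depends on finitely many averages. Define
$$\omega^t(A';X)=\tilde\omega\Big(A';\sum_{k\in2\mathbb Z}(MX)(h+k)\Big).$$
Under this measure the additive constant of $h$ is determined, so zero circuits make sense. Finally, let
$$\mathcal E_t(u)=\inf_f\Big\{\frac{\|\nabla f\|^2}{2\sigma^2}+t\int_U(f+u)^2\Big\}.$$

**Lemma 6.1.** *As $J\to\infty$, $\sum_k|M-M_J|(h+k)\to0$ in $L^2(\tilde\omega(A';\cdot))$, uniformly in large $N$. There is $m_t>0$ such that*
$$\omega^t(A';1)=m_t\,\tilde\omega(A')\,e^{-\mathcal E_t(u_{A'})}+o(1).\tag{6.1}$$
*Under $\omega^t(A';\cdot)$ the field on $\mathcal T$ is asymptotically Gaussian, with covariance $\sigma^2(-\Delta+2t\sigma^2\mathbf 1_U)^{-1}$ and mean $u_{A'}+f$, where $f$ is the minimiser in $\mathcal E_t(u_{A'})$.*

*Proof.* The argument is Nelson's (see [16]), with circuits supplying the concentration. For a square $b$ of side $2^{-j}$, let $Y_b$ be the average of $(h_{j+1}-h_j)^2$ on $b$. Theorem 2.3 gives $\mu[Y_b^2]\le C$. Hence $T_j\ge-C$, and truncating $Y_b$ at $2^{\beta j}$ changes its mean by at most $C2^{-\beta j}$. Here $\beta>0$ is small.

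Work under $\mu$, within one square of side $2^{-J_0}$. With $L=2^{\lfloor j/2\rfloor}$, divide its squares $b$ into $L^2$ classes. Each class has order $2^j$ members, centred in disjoint cells of side $L2^{-j}$. Call $b$ good if an open circuit in its cell surrounds the concentric square of side $\sqrt L\,2^{-j}$.

By Lemma 3.2(a), the fraction of a class that is not good exceeds $L^{-\alpha/4}$ with probability at most $C\exp(-2^{2\beta j})$. Given the outermost circuits, the truncated variables of the good squares are independent. By Lemma 3.2(b), their means are within $C2^{\beta j}L^{-\alpha/2}$ of their means under $\mu$.

Apply Hoeffding's inequality and sum over the classes. Then transfer the result by (5.1), one square of side $2^{-J_0}$ at a time. For some $\beta'>0$ this gives
$$\tilde\omega(A';T_j<-C2^{-\beta'j})\le C\exp(-2^{\beta'j}),\qquad\tilde\omega(A';|T_j|>C2^{-\beta'j})\le C2^{-\beta'j}.$$
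Together with $T_j\ge-C$, the first bound gives every partial sum of the $T_j$ a uniformly doubly exponential lower tail. The second shows that $\sum_{j\ge J}T_j\to0$ in measure. This proves the first claim.

The rest follows by applying Proposition 5.2 to $M_J$, completing the square in the Gaussian integral, and letting $J\to\infty$. ∎

Write $\mu^t_\Omega$ for $\mu_\Omega$ weighted by $M$ and normalised. For a ring $R\subset U$, let $\mathcal N_R$ be the event that $R$ contains no zero circuit.

**Lemma 6.2.** $\displaystyle\lim_{t\to\infty}\limsup_N\sup_\Omega\mu^t_\Omega(\mathcal N_R)=0$.

*Proof.* By Lemma 3.1, $U$ may be replaced by a thin ring $U_0$ in the middle of $R$, and $\Omega$ may be taken large and simply connected. Choose a chain of small annuli going round $R$ on the inner side of $U_0$. For a face $x$ surrounded by the first annulus, let $X_x$ equal $|h_x|$ if there is a high chain with $|h|\ge2$ in the sign cluster of $x$, and $0$ otherwise.

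Then $\mu^t_\Omega[X_x]\ge1/C$, uniformly in $t$. Indeed, Lemma 3.1 reduces this to the first annulus alone, in a flat box without pinning. Condition there on the outermost circuit with $|h|\ge2$, of positive sign say. By (K1) and the symmetry $h\mapsto4-h$, the conditional mean of $h_x$ is at least $2$. Only the sign cluster of the circuit contributes to this mean.

Define $X'_y$ likewise on the outer side of $U_0$. On $\mathcal N_R$ a sign cluster crosses $R$, and so meets both chains. By Lemma 3.1,
$$\mu^t_\Omega[h_xh_y]\ge\mu^t_\Omega[X_xX'_y\mathbf 1_{\mathcal N_R}]\ge C^{-2}\mu^t_\Omega(\mathcal N_R).$$
Average $x$ and $y$ against probability densities $\phi$ and $\phi'$.

By Lemma 3.2(e), the normalisation of $\omega^t(\emptyset;\cdot)$ is a limit of mixtures of measures $\mu^t_\Omega$ with $\Omega$ arbitrarily large. So the supremum in the lemma is at most $C^2$ times the expectation of $h(\phi)h(\phi')$ under that measure. By Lemma 6.1 and the moment bounds, this expectation converges to $\sigma^2\langle\phi,(-\Delta+2t\sigma^2\mathbf 1_{U_0})^{-1}\phi'\rangle$. That tends to zero as $t\to\infty$, because $U_0$ separates the supports of $\phi$ and $\phi'$. ∎

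**Lemma 6.3.** $\displaystyle\lim_{t\to\infty}\limsup_Nm_t^{-1}\omega^t(A';\mathcal N_R)=0$.

*Proof.* Take an open ring $D\supset\bar U$. Take four separated *guard rings* in $\mathcal T$ away from $D$, two on each side of it. Let $E$ be an event determined by the arrows in a small square $b$ meeting a guard ring. The first step is to show that
$$\limsup_N\omega^t(A';E)\le Cm_t\limsup_N\tilde\omega(A';E),\tag{6.2}$$
with $C$ independent of $t$ and $E$.

Of the four lines through a point of $\bar D$, at most one passes near a hole and at most one passes near $b$. So (5.2) holds on $E$ for all $f$ supported in $D$. In any subsequential limit of the measure restricted to $E$, the field on $D$ is therefore a Dirichlet free field plus an independent harmonic function $v$.

Given $v$, the expectation of $\sum_kM_J(h+k)$ is $m_D\sum_ke^{-Q(v+k)}$. Here $m_D$ does not depend on $v$, and
$$Q(v)=\inf_{f\in H^1_0(D)}\Big\{\frac{\|\nabla f\|^2}{2\sigma^2}+t\int_U(f+v)_J^2\Big\}.$$
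Since $Q$ is a non-negative quadratic form with $Q(1)\ge1/C$, the sum over $k$ is at most $C$.

The same formula applies to $\mu$. Cutting off $v$ outside $U$ bounds $Q(v)$ independently of $t$ and $J$, so the limiting expectation under $\mu$ is at least $m_D/C$. Letting $J\to\infty$ proves (6.2).

Let $\mathcal G_k$ be the event that each guard ring contains a circuit of adjacent faces with $|h|\le k$. If it fails, a path with $|h|>k$ crosses a guard ring. Then, for one of finitely many small squares $b$, either $E_b^{k/2}$ occurs or $|h_b|>k/2$.

The first possibility is controlled by (6.2), (5.1) and Lemma 3.2(c). The second is controlled by Lemma 6.1, since the limiting mean and variance of $h_b$ are bounded in $t$. Hence $\limsup_Nm_t^{-1}\omega^t(A';\mathcal G_k^c)\to0$ as $k\to\infty$, uniformly in $t$.

On $\mathcal G_k$, consider the pair of guard rings on one side of $U$. Condition on everything outside the region between their two extreme circuits with $|h|\le k$, and do the same on the other side. This determines $M$ and $\mathcal N_R$. By Lemma 3.2(d), both regions contain zero circuits with probability at least $1/C_k$.

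Conditionally on the two such zero circuits farthest from $U$, the law between them is some $\mu^t_\Omega$. Therefore
$$\omega^t(A';\mathcal N_R\cap\mathcal G_k)\le C_k\,\omega^t(A';1)\sup_\Omega\mu^t_\Omega(\mathcal N_R).$$
Let $N\to\infty$, then $t\to\infty$ using Lemma 6.2, and finally $k\to\infty$. ∎

*Proof of Proposition 2.4.* Take separated rings $R_1,R_2,R_3\subset U$, listed from the inside out. Let $\mathcal W$ be the event that $R_1$ and $R_3$ contain zero circuits. Decompose according to the innermost one $\gamma$ in $R_1$ and the outermost one $\gamma'$ in $R_3$. This gives
$$\omega^t(A\cup B;\mathcal W)=\sum_{\gamma,\gamma'}a_A(\gamma)\,Z(\gamma,\gamma')\,b_B(\gamma'),$$
where $Z(\gamma,\gamma')$ is the pinned flat partition function between the circuits. The same formula holds with $A$, $B$ or both replaced by $\emptyset$.

Fix a circuit $\gamma_0$ inside $R_1$ and a circuit $\gamma_1$ between $R_2$ and $R_3$. Let $p(\gamma,\gamma')$ be the probability that $\gamma$ is a zero circuit, under the pinned flat measure between $\gamma_0$ and $\gamma'$. Then
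$$Z(\gamma,\gamma')=Z(\gamma_0,\gamma')\,p(\gamma,\gamma')/Z(\gamma_0,\gamma).$$
Lemma 3.1 gives $p(\gamma,\gamma')\le p(\gamma,\gamma_1)$. Conditioning on the outermost zero circuit in $R_2$ gives $p(\gamma,\gamma')\ge(1-\varepsilon)p(\gamma,\gamma_1)$, where $\varepsilon\to0$ as $t\to\infty$ by Lemma 6.2.

So $Z(\gamma,\gamma')$ is a function of $\gamma$ times a function of $\gamma'$, up to a factor $1+O(\varepsilon)$. Consequently
$$\omega^t(A\cup B;\mathcal W)\,\omega^t(\emptyset;\mathcal W)=(1+O(\varepsilon))\,\omega^t(A;\mathcal W)\,\omega^t(B;\mathcal W).$$
Divide by $m_t^2$, remove $\mathcal W$ by Lemma 6.3, and apply (6.1).

As $t\to\infty$, $\mathcal E_t(u)$ increases to $\|\nabla u^*\|^2/2\sigma^2$, where $u^*$ is the extension of $u|_U$ of least energy. It follows that
$$\tilde\omega(A\cup B)=\tilde\omega(A)\tilde\omega(B)\exp\big(\sigma^{-2}\langle\nabla u_A^*,\nabla u_B^*\rangle\big)+o(1).$$
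Choose $U$ to contain $\mathcal C$. Then $u_A^*=u_A$ outside $\mathcal C$ and $u_B^*=u_B$ inside it. Put $F_A=\frac1\pi\sum_{i\in A}q_i\log(z-z_i)$, and define $F_B$ likewise. By Green's formula and the residue theorem,
$$\langle\nabla u_A^*,\nabla u_B^*\rangle=\oint_{\mathcal C}(u_A\partial_nu_B-u_B\partial_nu_A)=\operatorname{Im}\oint_{\mathcal C}F_B\,dF_A=\frac2\pi\sum_{i\in A,\,j\in B}q_iq_j\log|z_i-z_j|.$$
Since $2/(\pi\sigma^2)=\eta$, this completes the proof. ∎

## 7. Asymptotic Analysis

It remains to find regular sequences and to solve the factorisation identity. Both are done by induction on the holes.

**Lemma 7.1.** *From an admissible hole of charge $q\ge0$ one can delete a source so as to leave an admissible or empty hole.*

*Proof.* Fix a configuration with these defects, and consider the vertices reachable from the sources along arrows. Suppose this set is finite. Each edge leaving it is then an inward arrow or a sink, and there is at least one such edge. Conservation of flux would force $q<0$. So some source starts an infinite directed path, and reversing that path removes the source. ∎

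Call the resulting hole the *parent*. For $q<0$ delete a sink instead. List the admissible holes, up to taking images, so that the single defect comes first and parents precede their children. It will be shown by induction that for arrangements of the first so many holes, as $N\to\infty$ through powers of two,
$$\tilde\omega(A)\to\prod_i2^{\eta q_i^2/2}\prod_{i<j}|z_i-z_j|^{\eta q_iq_j}.\tag{7.1}$$

Suppose this is known for the holes preceding $O$, and call these *old*. Call the images of $O$ *new*, and put $q=q(O)$. By Lemma 4.4, choose $p>\eta q^2$ with $N^pG_O(N)\to\infty$. Call a power of two a *record* if $N^pG_O(N)$ is at least its value at every smaller power of two. There are infinitely many records, and they satisfy $G_O(\delta N)\le(2/\delta)^pG_O(N)$ for $0<\delta\le1$.

**Lemma 7.2.** *The records form a regular sequence for the old and new holes together.*

*Proof.* Write $\lesssim$ for an asymptotic inequality up to a factor $C\rho^C$. By (7.1), arrangements of old holes satisfy $1\lesssim\tilde\omega\lesssim1$. Two new holes alone satisfy $\tilde\omega\lesssim1$, by the record property and the remark following Lemma 4.3.

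Let $A$ contain $k\ge1$ new holes. Form $T$ by replacing every hole by its parent, and adding single defects at unused places to restore neutrality. (When $O$ is the single defect, $T=\emptyset$.) Apply (4.1) at the defect deleted from a new hole. The normalisations on the two sides agree, and $T$ is old, so
$$\tilde\omega(A)\lesssim\tilde\omega(A')\,\tilde\omega(T').$$
Here $A'$ and $T'$ arise by interchanging the holes of $A$ and $T$ at that place and at one other. Call this a *round*. Only boundedly many rounds will be used, so the spreads remain polynomial in $\rho(A)$.

*Case $k=1$.* Here $A'$ is old. The arrangement $T'$ contains the new hole, and all but at most one of the other holes of $A$ have shrunk in it.

Fix a half-plane $\Pi$ that excludes the new hole, bounded by a mirror that avoids all holes. Induct on the number of old defects outside $\Pi$. If there are none, (4.2) bounds $\tilde\omega(A)^2$ by a new pair times an old arrangement.

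Otherwise pick an old hole $P$ outside $\Pi$. Choose a half-plane $\Pi'$, bounded by a mirror, that contains $P$, excludes the new hole and meets $\Pi$. Perform rounds on the successive arrangements $T'$, placing all added defects in $\Pi\cap\Pi'$.

If $P$ ever shrinks, the induction applies. If it does not, every other old hole shrinks in each round. After boundedly many rounds only the new hole, $P$ and added defects remain, and (4.2) applies with $\Pi'$.

*Case $k=2$.* A round may leave one new hole in each factor, which is the previous case. Otherwise both new holes pass to $T'$. They then have opposite charges, $A'$ is old, and all other holes shrink. Repeat until all the other holes are single defects, and then perform a round in which no defects are added. If the new holes are never separated, they end as a bare pair.

*Case $k\ge3$.* Both $A'$ and $T'$ contain fewer than $k$ new holes, so induction on $k$ finishes the proof. ∎

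*Proof of Theorem 2.1.* Fix a non-principal ultrafilter on the records. Let $\hat\omega(A)$ be the limit along it of $\tilde\omega(A)\prod_{i<j}|z_i-z_j|^{-\eta q_iq_j}$. By Lemma 7.2 it is finite, and Proposition 2.4 says that
$$\hat\omega(A\cup B)=\hat\omega(A)\,\hat\omega(B).$$

The last step is the crossing argument of conformal field theory. Let $w$ be a lattice vector of order $N$ in general position. Factorise $A\cup(\bar A+w)$ in two ways, into its two halves and into the pairs formed by a hole and its translate. By invariance under translation and arrow reversal,
$$\hat\omega(A)^2=\prod_i\hat\omega\big(O_i\cup(\bar O_i+w)\big).\tag{7.2}$$

For $A=P\cup(\bar P+u)$ this reads $\hat\omega(P\cup(\bar P+u))=\hat\omega(P\cup(\bar P+w))$. The common value $\kappa_P^2$ is thus independent of the displacement, and so is the same for all images of $P$. Then (7.2) gives $\hat\omega(A)=\prod_i\kappa_{O_i}$.

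The pair attaining $G_P(N)$ has $\tilde\omega=1$, and its limit points are at distance $2$. Hence $\kappa_P^2=2^{\eta q(P)^2}$. As the ultrafilter was arbitrary, (7.1) holds along the records.

In particular $G_O(2N)/G_O(N)\to2^{-\eta q^2}>2^{-p}$ along the records. So twice a large record is again a record, and therefore every large power of two is one. This completes the induction.

Finally, put
$$\ell_O(N)=G_O(N)^{1/2}(2N)^{\eta q(O)^2/2}.$$
Applying (7.1) to reflected pairs at any separation comparable to $N$ shows that $\ell_O$ is slowly varying. Since $\sum_{i<j}q_iq_j=-\frac12\sum_iq_i^2$, formula (7.1) is the assertion of the theorem for powers of two. A general $N$ is compared with the nearest power of two, using slow variation. ∎

## References

1. F. Alet, J. L. Jacobsen, G. Misguich, V. Pasquier, F. Mila and M. Troyer, Interacting classical dimers on the square lattice, *Phys. Rev. Lett.* 94 (2005).
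2. N. Anari, K. Liu, S. Oveis Gharan, C. Vinzant and T.-D. Vuong, Log-concave polynomials IV, *Proc. STOC* (2021).
3. E. Averous, H. Duminil-Copin, T. He, P. Lammers and I. Manolescu, Conformal invariance of the six-vertex model's height function, arXiv:2610.07454.
4. M. Borbényi and P. Csikvári, Counting degree-constrained subgraphs and orientations, *Discrete Math.* 343 (2020).
5. M. Ciucu, Dimer packings with gaps and electrostatics, *Proc. Natl. Acad. Sci. USA* 105 (2008), 2766–2772.
6. M. Ciucu, The scaling limit of the correlation of holes on the triangular lattice with periodic boundary conditions, *Mem. Amer. Math. Soc.* 199 (2009).
7. M. Ciucu, Gaps in dimer systems on doubly periodic planar bipartite graphs, *Proc. Amer. Math. Soc.* 145 (2017), 4931–4944.
8. M. Ciucu and C. Krattenthaler, The interaction of a gap with a free boundary in a two dimensional dimer system, *Comm. Math. Phys.* 302 (2011).
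9. J. Dubédat, Dimers and families of Cauchy–Riemann operators I, *J. Amer. Math. Soc.* 28 (2015), 1063–1167.
10. H. Duminil-Copin, A. Karrila, I. Manolescu and M. Oulamara, Delocalization of the height function of the six-vertex model, *J. Eur. Math. Soc.* 26 (2024); arXiv:2012.13750.
11. H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, Gaussian free field convergence of the six-vertex model with $-1\le\Delta\le-\frac12$, arXiv:2603.06268.
12. M. E. Fisher and J. Stephenson, Statistical mechanics of dimers on a plane lattice II, *Phys. Rev.* 132 (1963).
13. T. Gilmore, Three interactions of holes in two dimensional dimer systems, arXiv:1501.05772.
14. A. Giuliani, V. Mastropietro and F. L. Toninelli, Height fluctuations in interacting dimers, *Ann. Inst. H. Poincaré Probab. Statist.* 53 (2017).
15. A. Glazman and P. Lammers, Delocalisation and continuity in 2D: loop O(2), six-vertex, and random-cluster models, *Comm. Math. Phys.* (2025); arXiv:2306.01527.
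16. J. Glimm and A. Jaffe, *Quantum Physics: A Functional Integral Point of View*, 2nd ed., Springer, 1987.
17. P. Lammers and S. Ott, Delocalisation and absolute-value-FKG in the solid-on-solid model, *Probab. Theory Related Fields* 188 (2024).
18. A. Luther and I. Peschel, Calculation of critical exponents in two dimensions from quantum field theory in one dimension, *Phys. Rev. B* 12 (1975).
19. B. Nienhuis, Critical behavior of two-dimensional spin models and charge asymmetry in the Coulomb gas, *J. Stat. Phys.* 34 (1984).
20. OpenAI, The Gaussian free field limit of the balanced six-vertex model with variance multiplier 1/arcsin(c/2), preprint, github.com/openai/math, 2026.
21. OpenAI, The joint scaling limit of critical Ashkin–Teller currents, preprint, github.com/openai/math, 2026.
22. D. G. Wagner, Multivariate stable polynomials: theory and applications, *Bull. Amer. Math. Soc.* 48 (2011).
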